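\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}
\newtheorem{defi}[teo]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\crit}{crit}
\def\CC{\widehat{\mathbb C}}
\def\M{{\mathcal M}}
\def\sm{\setminus}
\def\eps{\varepsilon}
\def\ov{\overline}

\title[The transient part of a Julia set]{The transient part of a Julia set:\\ dimension and Birkhoff spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We develop the dimension theory of the non-conical, or transient, part of the Julia set of a rational map. For a large class of maps this part is the union of the basins of finitely many minimal Cantor sets. We prove that each basin either has positive area, or has Hausdorff and packing dimension equal to a hyperbolic dimension ``at infinity''. In the second case we compute the spectrum of quotients of Birkhoff averages on the basin, for all continuous potentials. The same formula holds for the slowly escaping points whatever the area. No growth of derivatives, a priori bounds or restriction on the combinatorics is assumed.
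\end{abstract}

\maketitle

\section{Introduction}

Most of what is known about the dimension of a conformal dynamical system comes from orbits along which small discs are expanded to a definite size infinitely often. Those are the orbits that thermodynamic formalism can see. This paper is about the remaining ones. Let $f:\CC\to\CC$ be a rational map of degree $d\ge2$ with Julia set $J$. Given continuous functions $\phi,\psi:J\to\mathbb R$ with $\psi>0$, consider the level sets
\[
J(\alpha):=\left\{x\in J:\lim_{n\to\infty}\frac{\sum_{i=0}^{n-1}\phi(f^ix)}{\sum_{i=0}^{n-1}\psi(f^ix)}=\alpha\right\}.
\]
For hyperbolic maps and H\"older potentials, $\dim_HJ(\alpha)$ is analytic in $\alpha$ and is given by a conditional variational principle \cite{BS}.

Iommi, Jordan and Todd \cite{IJT} studied the same level sets for interval maps with countably many Markov branches. They proved a conditional variational principle on the recurrent set. They also showed, in a piecewise linear model of Fibonacci dynamics \cite{BT}, that the transient set may be larger than the recurrent one and may make the spectrum discontinuous. This leaves two questions: what determines the dimension and the spectrum of the transient set, and when can it be the larger part?

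Rational maps are one of the motivating examples in \cite{IJT}. Here the role of the recurrent set is played by the conical set $J_{con}$, whose dimension is the hyperbolic dimension $\dim_{hyp}(f)$ \cite{DU,Pr}. We call $J_T:=J\sm J_{con}$ the \emph{transient set}. The available results mostly say that it is negligible. This is so under summability or backward contraction conditions \cite{GS,RS}, and for every rational map the transient points with positive upper Lyapunov exponent form a set of dimension zero \cite{GPR}. The work closest to ours is that of Avila and Lyubich \cite{AL1}. For Feigenbaum maps, which are infinitely renormalisable with bounded combinatorics and a priori bounds, they proved that $\dim_HJ=\dim_{hyp}(f)$ when $J$ has zero area, and they pointed out that their method covers further rational maps. Later they found Feigenbaum maps for which $J_T$ has positive area while $\dim_{hyp}(f)<2$ \cite{AL2}. For Kleinian groups the corresponding theory is due to Bishop and Jones \cite{BJ} and Bishop \cite{B1,B2}.

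Our aim is to compute the dimension of $J_T$ itself, and that of all its level sets. We regard certain minimal Cantor sets $M\subset J$, which we call \emph{cores}, as the ends of the system, and we let $\delta(M)$ be the limit of the hyperbolic dimensions of smaller and smaller neighbourhoods of $M$. This number is analogous to the entropy at infinity of \cite{ITV,RV}. We prove that, unless the basin of $M$ has positive area, the basin and each of its non-empty level sets have dimension exactly $\delta(M)$ (Theorem \ref{thm:main}). We then show that finitely many such basins exhaust $J_T$, for a class of maps that includes all at most finitely renormalisable polynomials without indifferent cycles and all infinitely renormalisable real quadratic polynomials (Theorem \ref{thm:structure}). For these maps the transient spectrum is a step function when $J_T$ has zero area. Moreover, transience can raise the dimension of $J$ only by carrying area.

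Two things are not achieved here. We assume backward stability throughout, so we do not settle these questions for all rational maps. Also, in a basin of positive area we determine the spectrum only on the slowly escaping points.

\section{Notation and statement of the main results}

Distances, discs and derivatives are spherical. We put $L:=\max|f'|>1$, and $aB$ denotes the disc concentric with $B$ and of $a$ times its radius. A \emph{pullback of order $n$} of a domain $O$ is a component $P$ of $f^{-n}(O)$, and the pullback \emph{at $x$} is the one containing $x$. The \emph{orbit} of $P$ is $P\cup f(P)\cup\dots\cup f^n(P)$. Its \emph{criticality} is the number of $j\in[0,n)$ for which $f^j(P)$ contains a critical point. We write $\crit(x,n,r)$ for the criticality of the pullback of order $n$ of $B(f^nx,r)$ at $x$.

\subsection{The class of maps}

\begin{defi}
The map $f$ is \emph{backward stable} if for each $\eps>0$ there is $r>0$ such that all pullbacks of the discs $B(z,r)$, $z\in J$, have diameter less than $\eps$. It is \emph{shrinking} if there are $r_0>0$ and $\eps_n\to0$ such that all pullbacks of order $n$ of the discs $B(z,r_0)$, $z\in J$, have diameter at most $\eps_n$.
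\end{defi}

Shrinking maps are backward stable. They include the topological Collet--Eckmann maps \cite{PRS} and, by \cite{KvS}, the at most finitely renormalisable polynomials without indifferent cycles. An infinitely renormalisable polynomial $z^d+c$ with locally connected Julia set is not shrinking, but it is backward stable and has no wandering continuum in $J$ \cite{Le}. For $d=2$ and real $c$, local connectivity is proved in \cite{LvS}.

\subsection{Conical points and cores}

A point $x\in J$ is \emph{conical} if $\liminf_n\crit(x,n,r)<\infty$ for some $r>0$.

\begin{defi}
A \emph{core} is a minimal Cantor set $M\subset J$ such that $\min_{w\in M}\crit(w,n,r)\to\infty$ as $n\to\infty$, for every $r>0$. Its \emph{basin} is $W(M):=\{x\in J:\omega(x)=M\}$.
\end{defi}

This is a version of Yoccoz's persistent recurrence that does not refer to a puzzle. We have $W(M)\subset J_T$. Indeed, suppose that $x\in W(M)$ and $\crit(x,n_k,r)\le D$ with $n_k\to\infty$. For every $n$, an accumulation point $w\in M$ of the points $f^{n_k-n}x$ satisfies $\crit(w,n,r/2)\le D$, which is impossible for large $n$. If $f$ is backward stable then each core contains a critical point, since otherwise the criticality would vanish for small $r$. Hence there are at most $2d-2$ cores.

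Let $\M(M)$ be the set of invariant probability measures on $M$. A point $x$ is \emph{generic} for $\mu$ if its empirical measures $\frac1n\sum_{i<n}\delta_{f^ix}$ converge to $\mu$. Almost every point of an ergodic measure with positive Lyapunov exponent is conical \cite[Theorem 11.2.3]{PU}. Therefore
\begin{equation}\label{eq:zero}
\int\log|f'|\,{\rm d}\mu\le0\qquad\text{for all }\mu\in\M(M).
\end{equation}

\subsection{Hyperbolic dimension at infinity}

A \emph{hyperbolic set} is a compact forward invariant set on which some iterate of $f$ is uniformly expanding, and $\dim_{hyp}(f)$ is the supremum of the Hausdorff dimensions of such sets. For a core $M$ and $\eta>0$ put
\[
N_\eta:=\{z:\dist(z,M)<\eta\},\qquad K_\eta:=\{z:f^nz\in\ov N_\eta\text{ for all }n\ge0\}.
\]

\begin{defi}
Let $\delta_\eta$ be the supremum of the dimensions of the hyperbolic sets contained in $K_\eta$, with $\sup\emptyset=0$. The \emph{hyperbolic dimension at $M$} is $\delta(M):=\lim_{\eta\to0}\delta_\eta$.
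\end{defi}

Removing a closed totally disconnected set does not disconnect a domain. So we may fix $z_*\notin M$ and let $\ell(z)$ be the distance from $z_*$ to $z$ in the quasihyperbolic metric $|{\rm d}z|/\dist(z,M)$ of $\CC\sm M$. We say that $x\in W(M)$ \emph{escapes slowly} if its orbit does not meet $M$ and
\[
\limsup_{n\to\infty}\frac{\log|(f^n)'(x)|}{\ell(f^nx)}=\infty .
\]
Since $\ell(f^nx)\to\infty$, the choice of $z_*$ is immaterial. The set of these points is denoted by $W_s(M)$. They correspond to the geodesics that do not escape at linear speed in \cite{B2}.

\subsection{Main results}

We write $\dim_P$ and $\ov\dim_B$ for packing and upper box dimension.

\begin{teo}\label{thm:main}
Let $M$ be a core of a backward stable rational map.
\begin{enumerate}[(1)]
\item We have $\dim_HW_s(M)=\delta(M)$. For every $\mu\in\M(M)$, the points of $W_s(M)$ that are generic for $\mu$ form a non-empty set of Hausdorff dimension $\delta(M)$.
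\item If $W(M)$ has zero area, then
\[
\dim_HW(M)=\dim_PW(M)=\lim_{\eta\to0}\ov\dim_BK_\eta=\delta(M).
\]
\end{enumerate}
\end{teo}

\begin{teo}\label{thm:structure}
Let $f$ be a shrinking rational map, or an infinitely renormalisable polynomial $z^d+c$ with locally connected Julia set. Then $J_T$ is the disjoint union of the basins of the cores $M_1,\dots,M_k$ of $f$, where $0\le k\le 2d-2$.
\end{teo}

For a core $M_i$ consider the compact interval
\[
I_i:=\left\{\frac{\int\phi\,{\rm d}\mu}{\int\psi\,{\rm d}\mu}:\mu\in\M(M_i)\right\}.
\]

\begin{coro}[Transient spectrum]\label{cor:spec}
Let $f$ be as in Theorem \ref{thm:structure}. Then $J(\alpha)\cap J_T$ is non-empty if and only if $\alpha\in\bigcup_iI_i$. If $J_T$ has zero area then, for these $\alpha$,
\[
\dim_H\big(J(\alpha)\cap J_T\big)=\max\{\delta(M_i):\alpha\in I_i\}.
\]
With $\bigcup_iW_s(M_i)$ in place of $J_T$, the formula needs no assumption on the area.
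\end{coro}

\begin{coro}[Dimension gap]\label{cor:gap}
Let $f$ be as in Theorem \ref{thm:structure}. If $\dim_HJ>\dim_{hyp}(f)$, then the basin of some core has positive area, and almost no point of it escapes slowly.
\end{coro}

\subsection{Inverse branches near a core}\label{ssec:branches}

From here to the end of Section \ref{sec:proof}, $f$ is backward stable and $M$ is a core. As $M$ is totally disconnected, the components of $\ov N_\eta$ become uniformly small as $\eta\to0$.

Fix $\eta_0>0$ such that $\ov N_{\eta_0}\ne\CC$, all critical points in $\ov N_{\eta_0}$ belong to $M$, and $K_{\eta_0}\subset J$. The last condition can be met because a Fatou orbit either converges to one of finitely many cycles, none of which is in $M$, or accumulates on a whole invariant curve of a rotation domain; such curves have diameter bounded below when they are close to $J$. By Montel's theorem, $K_{\eta_0}$ is nowhere dense.

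All numbers called $\eta$ will be at most $\eta_0$. An \emph{$\eta$-branch} on a simply connected domain $G$ is a univalent branch $h$ of some $f^{-n}$ on $G$ such that the orbit of $h(G)$ lies in $N_\eta$. We call $n$ its order. These maps omit a fixed open set, so the Koebe theorems apply to them in the spherical metric with uniform constants.

We write $r\prec\eta$ if $4Lr\le\eta$ and all pullbacks of the discs $B(m,4r)$, $m\in M$, have diameter at most $\eta/2$. By backward stability this holds for all small $r$.

\begin{lema}\label{lem:univ}
Let $P$ be a pullback of order $n$ of a domain $O$, with orbit in $N_\eta$. If $G\subset O\sm M$ is a simply connected domain, then each component of $P\cap f^{-n}(G)$ is the image of an $\eta$-branch on $G$, and is disjoint from $M$.

The hypothesis on $P$ holds if $r\prec\eta$, $O=B(m,4r)$ with $m\in M$, and $P$ contains a point $y$ with $y,fy,\dots,f^ny\in\ov N_r$.
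\end{lema}

\begin{proof}
The critical points in $N_\eta$ lie in $M$, which is forward invariant. Hence the critical values of the proper map $f^n:P\to O$ lie in $M$, and $f^{-n}(G)\cap M=\emptyset$. The last assertion holds because $r+\eta/2<\eta$.
\end{proof}

\begin{lema}\label{lem:shrink}
The derivatives of the $\eta_0$-branches on a fixed domain tend to zero, locally uniformly, as the order tends to infinity.
\end{lema}

\begin{proof}
The branches form a normal family. If a sequence of them, with orders tending to infinity, had a non-constant limit, then some disc would lie in almost all their images. That disc would be contained in the nowhere dense set $K_{\eta_0}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Both bounds depend on joining pieces of orbit into loops \emph{without moving away from $M$}. Topological exactness of $f|_J$ is of no use for this, so we begin by finding a local substitute. The first lemma provides a way into $M$ from outside. Its proof adapts an observation of \cite{KST} about minimal maps.

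\begin{lema}\label{lem:enter}
For all $\xi\in M$ and $r>0$ there is $\xi'\in N_r\sm M$ such that $f(\xi')\in M$ and the orbit of $\xi'$ contains $\xi$.
\end{lema}

\begin{proof}
Let $c\in M$ be a critical point. Near $c$ there is a conformal map $\sigma$ with $f\circ\sigma=f$ whose only fixed point is $c$. Since $c$ is not isolated in $M$, there is an open set $A$ meeting $M$ with $\sigma(A)\subset N_r\sm A$.

Put $\xi_0=\xi$. As long as $\xi_j\in M$, choose a preimage of $\xi_j$ in $M$, replace it by its image under $\sigma$ if it lies in $A$, and call the result $\xi_{j+1}$. If this went on for ever, the accumulation points of $(\xi_j)$ would form a non-empty closed invariant subset of $M\sm A$, contrary to minimality. So some $\xi_j$ lies in $\sigma(A)\sm M$.
\end{proof}

Call a disc $B$ \emph{$r$-admissible} if $\ov{3B}\subset B(m',4r)\sm M$ for some $m'\in M$. Every sufficiently small disc centred in $\ov N_r\sm M$ is $r$-admissible.

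\begin{lema}\label{lem:connect}
Let $r\prec R\prec\eta$, and let $O$ be an open set meeting $K_r$.
\begin{enumerate}[(1)]
\item For each $r$-admissible disc $B$ there is an $\eta$-branch on $2B$ with image in $O$.
\item For each $\xi\in\ov N_r$ there is an orbit segment in $N_\eta$ from a point of $O$ to $\xi$.
\end{enumerate}
\end{lema}

\begin{proof}
Take $y\in O\cap K_r$ and points $x_i\notin K_{2r}$ converging to $y$. Let $n_i$ be the first time at which $x_i$ leaves $\ov N_{2r}$, and let $z_i=f^{n_i}x_i$. Then $n_i\to\infty$ and $2r\le\dist(z_i,M)\le2Lr\le R/2$. We may assume that $z_i\to z\in B(m,R)\sm M$, where $m\in M$.

Let $m'$ be as in the definition of admissibility. By minimality the orbit of $m$ enters $B(m',4r)$. Pulling this disc back to $m$, Lemma \ref{lem:univ} gives an $R$-branch $\lambda$ on $3B$ with image in $B(m,R)\sm M$. The domain $B(m,4R)\sm M$ is connected, so it contains a simply connected domain $G$ that contains both $z$ and the closed Jordan disc $\lambda(\ov{2B})$. For large $i$, Lemma \ref{lem:univ} gives an $\eta$-branch $h_i$ on $G$ with $h_i(z_i)=x_i$. By Lemma \ref{lem:shrink}, $h_i\to y$ locally uniformly. Thus $h_i\circ\lambda$ maps $2B$ into $O$ for large $i$, which proves (1).

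For (2), Lemma \ref{lem:enter} lets us assume that $\xi\notin M$. Then apply (1) to a small disc centred at $\xi$.
\end{proof}

An \emph{$\eta$-system} on a disc $B$ with $2B\cap M=\emptyset$ is a non-empty finite family $\Phi$ of $\eta$-branches $g:2B\to B$ for which the sets $g(\ov B)$ are pairwise disjoint. We put $a_g:=\inf_{B}|g'|$. The maps of $\Phi$ uniformly contract the hyperbolic metric of $2B$, so the forward orbit of their limit set is a hyperbolic set in $K_\eta$. By the usual lower bound for conformal iterated function systems,
\begin{equation}\label{eq:ifs}
\sum_{g\in\Phi}a_g^s\ge1\quad\Longrightarrow\quad\delta_\eta\ge s .
\end{equation}

\begin{lema}\label{lem:close}
Let $B$ be a disc with centre $q$ and $3B\cap M=\emptyset$, let $\mathcal H$ be a family of $\eta$-branches on $3B$, and let $t>0$. Suppose that there is an orbit segment in $N_\eta$ from a point of $B$ to a point $\xi$, and that
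\[
\sum_{h\in\mathcal H,\ h(q)\in O}|h'(q)|^t=\infty\qquad\text{for every neighbourhood }O\text{ of }\xi .
\]
Then for each $s\in(0,t)$ there is an $\eta$-system $\Psi$ on $B$ with $\sum_{g\in\Psi}a_g^s\ge2$.
\end{lema}

\begin{proof}
Let $k$ be the length of the segment. Take a disc $O$ about $\xi$ so small that its pullback $P$ along the segment lies in $B$ and has orbit in $N_\eta$. By Lemma \ref{lem:shrink} the series still diverges if we keep only those $h$ with $h(2B)\subset O$. For each of them, Lemma \ref{lem:univ} applied to $h(2B)$ gives an $\eta$-branch $g:2B\to P$ with $f^k\circ g=h$. These branches are distinct and $|g'(q)|\ge L^{-k}|h'(q)|$, so $\sum|g'(q)|^t=\infty$.

Fix $s'\in(s,t)$. The classes $\mathcal G_j:=\{g:2^{-j-1}<|g'(q)|\le2^{-j}\}$ are finite by Lemma \ref{lem:shrink}, so $\#\mathcal G_j\ge2^{js'}$ for arbitrarily large $j$. Suppose that $g,\tilde g\in\mathcal G_j$ have orders $n\le\tilde n$ and that $g(w)=\tilde g(\tilde w)$ with $w,\tilde w\in\ov B$. The $\eta$-branch $f^n\circ\tilde g$ has order $\tilde n-n$, and its derivative at $\tilde w$ is $|\tilde g'(\tilde w)|/|g'(w)|$. This is bounded below by Koebe, so by Lemma \ref{lem:shrink} the difference $\tilde n-n$ is bounded independently of $j$. Distinct branches of the same order have disjoint images. Hence the sets $g(\ov B)$, $g\in\mathcal G_j$, have bounded overlap.

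Each of these sets has diameter and inner radius comparable to $2^{-j}$, so each meets a bounded number of the others. We can therefore select a pairwise disjoint subfamily $\Psi$ containing a fixed proportion of $\mathcal G_j$. Then $\sum_\Psi a_g^s\ge c\,2^{j(s'-s)}$ with $c>0$ independent of $j$, and it remains to take $j$ large.
\end{proof}

We can now relate $\delta_\eta$ to a Poincar\'e series localised near $M$. Both upper bounds will rest on this.

\begin{prop}\label{prop:poincare}
Let $r\prec R\prec\eta$, $z\in\ov N_r\sm M$ and $t>\delta_\eta$. Then
\[
\sum_{n\ge0}\ \sum_{y}|(f^n)'(y)|^{-t}<\infty,
\]
where $y$ runs over the points of $f^{-n}(z)$ with $y,fy,\dots,f^ny\in\ov N_r$.
\end{prop}

\begin{proof}
Suppose not. By compactness there is $\xi\in\ov N_r$ such that the terms with $y$ in any given neighbourhood of $\xi$ have infinite sum. Choose $m\in M$ with $\dist(z,m)\le r$.

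There is an orbit segment in $N_R$ from some point $q\in B(m,R)\sm M$ to $\xi$. Indeed, by Lemma \ref{lem:enter} it is enough to reach a given point $\xi'\in\ov N_r\sm M$. Take $m'\in M$ with $\xi'\in B(m',4r)$, pull this disc back to $m$ along the orbit of $m$, and let $q$ be a preimage of $\xi'$ in the pullback.

Let $G\subset B(m,4R)\sm M$ be a simply connected domain containing $z$ and $3B$, where $B$ is a small disc centred at $q$. By Lemma \ref{lem:univ}, each term of the series gives an $\eta$-branch $h$ on $G$ with $h(z)=y$. By Koebe, $|h'(q)|$ is comparable to $|(f^n)'(y)|^{-1}$. By Lemma \ref{lem:shrink}, $\dist(h(q),y)\to0$ as $n\to\infty$. So Lemma \ref{lem:close} applies, and \eqref{eq:ifs} gives $\delta_\eta\ge t$, a contradiction.
\end{proof}

We turn to the lower bound. Distances between probability measures are taken in the Wasserstein metric, defined by testing against $1$-Lipschitz functions. The point of the next lemma is that, by \eqref{eq:zero}, a long excursion along $M$ controls the time averages at almost no cost in size.

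\begin{lema}\label{lem:system}
Let $r\prec R\prec\eta$, $\mu\in\M(M)$ and $\kappa>0$, and let $s=0$ or $0<s<\delta(M)$. There are an $r$-admissible disc $B$ centred in $K_r$ and an $\eta$-system $\Phi$ on $B$ such that:
\begin{enumerate}[(1)]
\item $\sum_{g\in\Phi}a_g^s\ge1$, and $|g'|\le1/2$ on $\ov B$ for all $g\in\Phi$;
\item if $g\in\Phi$ has order $n$ and $x\in g(\ov B)$, then $\frac1n\sum_{i<n}\delta_{f^ix}$ is within $\kappa$ of $\mu$.
\end{enumerate}
\end{lema}

\begin{proof}
Suppose first that $s>0$. Take a hyperbolic set $X\subset K_r$ and $t$ with $\dim_HX>t>s$. The set $X$ is disjoint from $M$, since $M$ is minimal and contains a critical point. Cover $X$ by finitely many $r$-admissible discs $B$ centred in $X$. By Lemma \ref{lem:univ}, each point of $X$ lies in sets $h(B)$, with $h$ an $\eta$-branch on $3B$, of every order. As $\dim_HX>t$, for one of the discs, with centre $q$ say, the series $\sum|h'(q)|^t$ over the branches with $h(B)\cap X\ne\emptyset$ diverges. By compactness and Lemma \ref{lem:shrink}, it diverges near some $\xi\in X$ in the sense of Lemma \ref{lem:close}. That lemma and Lemma \ref{lem:connect}(2) give an $\eta$-system $\Psi$ on $B$ with $\sum_\Psi a_g^s\ge2$. Let $n_\Psi$ be the largest order in $\Psi$.

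If $s=0$, let $B$ be an $r$-admissible disc centred at a point $\xi'$ given by Lemma \ref{lem:enter}. No system $\Psi$ is needed in this case.

We now build the excursion. Choose ergodic measures $\mu_1,\dots,\mu_p\in\M(M)$, not necessarily distinct, whose mean $\mu'$ is within $\kappa/4$ of $\mu$. Let $\beta>0$ be small. By \eqref{eq:zero} there is a continuous function $u\ge\log|f'|$ on $\CC$ with $\int u\,{\rm d}\mu'<\beta$. Fix $m\in M$. By Lemma \ref{lem:connect}(2), for small $\rho_0$ the disc $B(m,\rho_0)$ has a pullback $P_0\subset B$ with orbit in $N_\eta$. We also require that $\rho_0<\min\{r,\kappa/4\}$ and that $u$ varies by less than $\beta$ over distances up to $\rho_0$. Choose $\rho_p\prec\dots\prec\rho_1\prec\rho_0$. By Lemma \ref{lem:connect}(1) there is an $\eta$-branch $e:2B\to B(m,\rho_p)$.

By minimality, for $1\le i\le p$ there is a point $y_i\in M\cap B(m,\rho_i)$ that is generic for $\mu_i$, and it returns to $B(m,\rho_i)$ with bounded gaps. Given a large $T$, choose a return time $T_i=T+O(1)$, and let $P_i$ be the pullback of order $T_i$ of $B(m,\rho_i)$ at $y_i$. Then $P_i\subset B(m,\rho_{i-1})$, and up to time $T_i$ the orbit of each point of $P_i$ stays within $\rho_0/2$ of that of $y_i$.

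Pull $e(2B)$ back into $P_p$, the result into $P_{p-1}$, and so on down to $P_0$. By Lemma \ref{lem:univ} we obtain an $\eta$-branch $k:2B\to B$ of order $pT+O(1)$. For large $T$, the empirical measures along $k$ are within $\kappa/4$ of $\mu'$, and summing $u$ along the orbits gives $a_k\ge e^{-3\beta pT}$.

If $s=0$, take $\Phi=\{k\}$. Otherwise let $j=\lceil3\beta pTs/\log2\rceil$ and
\[
\Phi:=\{g_1\circ\dots\circ g_j\circ k:\ g_1,\dots,g_j\in\Psi\}.
\]
Then $\sum_\Phi a_g^s\ge2^ja_k^s\ge1$. Since $s\le2$, the maps $g_1,\dots,g_j$ account for a proportion at most $10\beta n_\Psi$ of the order. As $n_\Psi$ was fixed before $\beta$, (2) holds if $\beta$ is small and $T$ is large. Finally, $|g'|\le1/2$ on $\ov B$ for large $T$, by Lemma \ref{lem:shrink}.
\end{proof}

These systems are now concatenated, in the spirit of \cite{BSc,GPR}.

\begin{lema}\label{lem:lower}
For each $\mu\in\M(M)$, the points of $W_s(M)$ that are generic for $\mu$ form a non-empty set of Hausdorff dimension at least $\delta(M)$.
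\end{lema}

\begin{proof}
Choose $r_j\prec R_j\prec\eta_j$ with $\eta_{j+1}\le r_j$. Choose $s_j$ increasing strictly to $\delta(M)$, or $s_j=0$ if $\delta(M)=0$. Let $B_j$ and $\Phi_j$ be given by Lemma \ref{lem:system} for these data and $\kappa=1/j$. Lemma \ref{lem:connect}(1) gives $\eta_j$-branches $\lambda_j:2B_{j+1}\to B_j$. Put $a_{\lambda_j}=\inf_{B_{j+1}}|\lambda_j'|$.

All these choices having been made, let $n_1,n_2,\dots$ be integers that grow fast. Consider the infinite words formed by $n_1$ letters from $\Phi_1$, then $\lambda_1$, then $n_2$ letters from $\Phi_2$, then $\lambda_2$, and so on. Each word determines a point, the intersection of the nested images of the closed discs $\ov B_j$ under the compositions of its initial segments. Let $F$ be the set of these points.

Let $x\in F$. During stage $j$ its orbit lies in $N_{\eta_j}$, and it never meets $M$. So $x\in W(M)$. After the last letter from $\Phi_j$ the orbit is in $B_j$, where $\ell$ is bounded, and the derivative has gained a factor at least $2^{n_j}$ during that stage. So $x$ escapes slowly if the $n_j$ grow fast enough. If moreover $n_j$ is large compared with the orders of $\lambda_1,\dots,\lambda_j$ and of the members of $\Phi_{j+1}$, then $x$ is generic for $\mu$ by Lemma \ref{lem:system}(2).

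It remains to show that $\dim_HF\ge v$ whenever $0<v<\delta(M)$. Choose the letters independently, giving $g\in\Phi_j$ a probability proportional to $a_g^{s_j}$, and hence at most $a_g^{s_j}$. Let $\nu$ be the resulting measure on $F$. Let $w$ be an initial segment whose next letter is to be taken from $\Phi_j$, and let $a_w$ be the product of the numbers $a_g$ and $a_{\lambda_i}$ over its letters. By Koebe there is $c_j>0$, depending only on $B_j$ and $\Phi_j$, such that the cylinders obtained by adding different letters to $w$ are at distance at least $c_ja_w$ from each other.

Put $b_j=c_j\prod_{i<j}a_{\lambda_i}$, which does not depend on the $n_i$, and require that $n_{j-1}\ge j(1+|\log b_j|)$. Only finitely many $s_i$ are smaller than $v$, and every $a_g$ is at most $1/2$. So for all large $j$ the cylinder $[w]$ satisfies
\[
\frac{\nu([w])}{(c_ja_w)^v}\le C\,2^{-(s_{j-1}-v)n_{j-1}}\,b_j^{-v}\le1 .
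\]
Now let $E\subset F$ be a set of small diameter with more than one point, and let $w$ be the longest word with $E\subset[w]$. Then $\diam E\ge c_ja_w$, so $\nu(E)\le(\diam E)^v$. The mass distribution principle gives $\dim_HF\ge v$.
\end{proof}

For the upper bounds, fix $\eta$ and $t>\delta_\eta$, and take $r'\prec r\prec R\prec\eta$. Choose $b\in(0,r'/L]$ such that $z_*\notin\ov N_b$ and each component of $\ov N_b$ lies in a disc $B(m,r')$ with $m\in M$. Cover the compact set
\[
A:=\{z:b\le\dist(z,M)\le Lb\}
\]
by finitely many discs $D_i=B(z_i,b/4)$ with $z_i\in A$. Note that $2D_i\cap\ov N_{b/2}=\emptyset$. Let $\mathcal P$ be the family of all $r$-branches on the discs $2D_i$. For $h\in\mathcal P$ defined on $2D_i$, write $y_h=h(z_i)$ and $|h|=|h'(z_i)|$. By Proposition \ref{prop:poincare},
\begin{equation}\label{eq:sum}
\sum_{h\in\mathcal P}|h|^t<\infty .
\end{equation}
Every point of $W(M)$ has an iterate in $K_{b/2}$, and taking preimages under $f$ increases neither Hausdorff nor packing dimension. So it is enough to work in $K_{b/2}$.

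\begin{lema}\label{lem:slow}
We have $\dim_HW_s(M)\le t$.
\end{lema}

\begin{proof}
The set $W_s(M)$ is forward invariant, so it suffices to consider $x\in W_s(M)\cap K_{b/2}$. Let $\eps>0$ be small. For infinitely many $n$, the number $\Lambda=|(f^n)'(x)|$ satisfies $\ell(f^nx)+1\le\eps\log\Lambda$. For such an $n$, join $f^nx$ to $z_*$ by a path of quasihyperbolic length at most $\eps\log\Lambda$. Let $\gamma$ be its initial part, up to the first point at distance $b$ from $M$. Then $\gamma$ lies in some $B(m,r')$ and ends in some $D_i$.

The disc $2D_i$ and the discs $B(w,\dist(w,M))$, $w\in\gamma$, lie in $B(m,4r')\sm M$. Apply Lemma \ref{lem:univ} to the pullback of $B(m,4r')$ at $x$. It shows that the branch of $f^{-n}$ taking $f^nx$ to $x$ continues along $\gamma$, is univalent on each of these discs, and ends as a branch $h\in\mathcal P$. By Koebe, the logarithm of its derivative is uniformly Lipschitz with respect to quasihyperbolic length along $\gamma$. Hence there is $C$, independent of $x$, $n$ and $\eps$, such that
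\[
|h|\ge\Lambda^{-1-C\eps}\qquad\text{and}\qquad\dist(x,y_h)\le\Lambda^{-1+C\eps}.
\]
So $x$ lies in infinitely many of the closed discs of centre $y_h$ and radius $|h|^\theta$, where $\theta=(1-C\eps)/(1+C\eps)$. By \eqref{eq:sum} the set of such points has dimension at most $t/\theta$. Let $\eps\to0$.
\end{proof}

The last lemma is the only one in which area appears. It localises Bishop's way of estimating the box dimension of a null set from its complement \cite{B1}, which was brought to rational maps in \cite{GS}.

\begin{lema}\label{lem:box}
If $W(M)$ has zero area, then $\ov\dim_BK_{b/2}\le t$.
\end{lema}

\begin{proof}
We first show that $K_b$ has zero area. If $x\in K_b\sm W(M)$, then $\omega(x)\not\subset M$ by minimality. So there is a small disc $D$, with $2D\subset B(m,4r')\sm M$ for some $m\in M$, which the orbit of $x$ visits infinitely often. By Lemmas \ref{lem:univ} and \ref{lem:shrink}, the corresponding pullbacks of $D$ have bounded distortion and shrink to $x$. As $K_b$ is closed and nowhere dense, $D\sm K_b$ has positive area, and its preimages avoid $K_b$. Thus $x$ is not a density point of $K_b$, and the claim follows.

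We may assume that $t<2$. Let $\rho<b/2$, and let $x\notin K_b$ be within distance $\rho$ of $K_{b/2}$. Then $x\in\ov N_b$, and the first point of its orbit outside $\ov N_b$ lies in $A$. By Lemma \ref{lem:univ}, $x\in h(D_i)$ for some $h\in\mathcal P$. The set $h(2D_i)$ is disjoint from $K_{b/2}$, so Koebe gives $|h|\le C\rho$. Therefore the area of the $\rho$-neighbourhood of $K_{b/2}$ is at most
\[
C'\sum_{h\in\mathcal P,\ |h|\le C\rho}|h|^2\le C''\rho^{2-t}\sum_{h\in\mathcal P}|h|^t .
\]
By \eqref{eq:sum} this is $O(\rho^{2-t})$, as required.
\end{proof}

Let $t\to\delta_\eta$ and then $\eta\to0$. Lemmas \ref{lem:lower} and \ref{lem:slow} give part (1) of Theorem \ref{thm:main}. If $W(M)$ has zero area, Lemmas \ref{lem:lower} and \ref{lem:box} give
\[
\delta(M)\le\dim_HW(M)\le\dim_PW(M)\le\lim_{\eta\to0}\ov\dim_BK_\eta\le\delta(M).
\]
This is part (2), and the theorem is proved.

\section{The transient set and its spectrum}

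In this section we prove Theorem \ref{thm:structure}, deduce the corollaries, and make the formula explicit for infinitely renormalisable polynomials.

\subsection{Shrinking maps}

Let $f$ be shrinking, with constants $r_0$ and $\eps_n$. By backward stability, a point of $J$ whose orbit does not accumulate on a critical point is conical. So we may assume that $J$ contains critical points. Let $Z$ consist of those whose forward orbit contains no further critical point. No critical point in $J$ is periodic, so there is $s_0$ such that each of them reaches $Z$ in at most $s_0$ steps.

The next construction follows that of Rivera-Letelier's nice couples \cite{RL}. Measuring sizes after applying a high iterate lets us dispense with any condition on derivatives.

\begin{lema}\label{lem:nice}
There are arbitrarily small open neighbourhoods $V,V'$ of $Z$, each having one component about each point of $Z$, such that $\ov V\subset V'$ and every pullback of positive order of a component of $V'$ is either contained in $V$ or disjoint from $V$.
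\end{lema}

\begin{proof}
Choose $m_0$ with $\eps_m<r_0/10$ for all $m\ge m_0$. For $c\in Z$ and $0<s\le1$, let $Q_c(s)$ be the pullback of order $n$ of $B(f^nc,sr_0)$ at $c$, and let $Q(s)=\bigcup_cQ_c(s)$. For large $n$ the sets $Q_c(1)$ are as small as we wish and pairwise disjoint, and $f^m(Q(1))\cap Q(1)=\emptyset$ for $0<m<m_0$.

Call a connected set $X$ \emph{returning} if $f^m(X)\subset Q(1)$ for some $m\ge1$. If such a set meets $Q(1)$, then $m\ge m_0$. Since $f^n(X)$ lies in a pullback of order $m$ of a disc of radius $r_0$ centred in $J$, its diameter is then less than $r_0/10$. Hence, for $s\le0.9$,
\begin{equation}\label{eq:return}
\text{a returning set that meets }Q_c(s)\text{ is contained in }Q_c(s+0.1).
\end{equation}

Let $Y_k=\bigcup_{m=0}^kf^{-m}(Q(0.5))$. We prove by induction that
\begin{enumerate}
\item[(a$_k$)] every component of $Y_k$ that meets $Q(0.5)$ lies in $Q(0.6)$;
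\item[(b$_k$)] every component of $f^{-1}(Y_k)$ is returning.
\end{enumerate}
Statement (a$_0$) is trivial. Assume (a$_k$). Let $X$ be a component of $f^{-1}(Y_k)$, and let $m\ge1$ be least such that $f^m(X)$ meets $Q(0.5)$. Then $f^m(X)$ is a connected subset of $Y_k$, so it lies in $Q(0.6)$. This gives (b$_k$). Since $Y_{k+1}=Q(0.5)\cup f^{-1}(Y_k)$, statement (a$_{k+1}$) follows from (b$_k$) and \eqref{eq:return}.

Put $V'=Q(0.5)$ and $Y=\bigcup_kf^{-1}(Y_k)$. Let $V$ be the union of $Q(0.2)$ and the components of $Y$ that meet it. Each component of $Y$ is an increasing union of returning sets, so $V\subset Q(0.3)$ by \eqref{eq:return}. A pullback of positive order of a component of $V'$ lies in a component of $Y$, and that component is contained in $V$ or disjoint from it.
\end{proof}

We take $V'$ so small that its pullbacks contain no critical point outside $J$. By a pullback of $V$ or $V'$ we mean a pullback of one of its components.

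\begin{lema}\label{lem:landing}
\begin{enumerate}[(1)]
\item If $f^ny\in V$ and $f^jy\notin V$ for $0<j<n$, then the pullback of order $n$ of $V'$ at $y$ has criticality at most $s_0+1$.
\item If $U$ is a pullback of $V$, and $n\ge0$ is the first time at which $x$ enters $U$, then the pullback of order $n$ of $U$ at $x$ has criticality at most $2d-2$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) For $0<j<n$, the pullback at $f^jy$ is not contained in $V$, so it is disjoint from $V$ and hence from $Z$. If it contains a critical point, that point reaches $Z$ within $s_0$ steps, which forces $j\ge n-s_0$.

(2) By Lemma \ref{lem:nice}, if two pullbacks of $V$ of different orders meet, then the one of higher order lies in the other. Let $U_j$ be the pullback of order $n-j$ of $U$ at $f^jx$. If $U_i$ met $U_j$ with $i<j\le n$, then $U_i\subset U_j$, and $x$ would enter $U$ at time $i+n-j<n$. So the $U_j$ are pairwise disjoint.
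\end{proof}

The next proposition says that bounded criticality along long stretches of an orbit is enough to make its initial point conical. It is a puzzle-free form of the argument for reluctant recurrence in \cite{Ly}.

\begin{prop}\label{prop:conical}
Let $x\in J$. Suppose that there are $r>0$ and $D$ such that $\crit(f^ax,b-a,r)\le D$ for pairs $0\le a<b$ with $b-a$ arbitrarily large. Then $x$ is conical.
\end{prop}

\begin{proof}
Choose $V,V'$ such that all pullbacks of $V'$ have diameter less than $r$. If $x$ visits $V$ only finitely often, then its orbit accumulates on no critical point and we are done. So assume that it visits $V$ infinitely often.

Given $a<b$ as in the statement, let $b'$ be the first visit to $V$ with $b'\ge b$. The pullback of $V$ from time $b'$ to time $b$ lies in $B(f^bx,r)$. By Lemma \ref{lem:landing}(1), the pullback $U$ of $V$ from time $b'$ to time $a$ has criticality at most $D+s_0+1$.

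Let $n$ be the first time at which $x$ enters $U$, and put $e=n+b'-a$. Then $f^ex\in V$, and by Lemma \ref{lem:landing}(2) the pullback of $V$ from time $e$ to time $0$ has criticality at most $D+s_0+2d-1$.

Let $e'>e$ be the next visit to $V$. The pullback of $V'$ from time $e'$ to time $e$ meets $V$, so it lies in $V$, and its criticality is at most $s_0+1$. With $\rho=\dist(V,\CC\sm V')$ we obtain
\[
\crit(x,e',\rho)\le D+2s_0+2d .
\]
Since $e'>b-a$ is arbitrarily large, $x$ is conical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure} for shrinking maps]
Let $x\in J_T$ and $M=\omega(x)$. We must show that $M$ is a core.

Suppose that $M$ has a non-empty proper closed invariant subset $M'$. Choose $\eta>0$ such that all critical points within $2\eta$ of $M'$ lie in $M'$, and some point of $M$ is at distance more than $\eta$ from $M'$. There are pairs $a<b$, with $b-a$ arbitrarily large, such that $f^ax,\dots,f^{b-1}x$ are within $\eta$ of $M'$ and $f^bx$ is not. Take $r<\eta$ such that all pullbacks of discs of radius $r$ centred in $J$ have diameter less than $\eta$. Since $B(f^bx,r)$ misses the invariant set $M'$, we have $\crit(f^ax,b-a,r)=0$. This contradicts Proposition \ref{prop:conical}, so $M$ is minimal. It contains a critical point, so it is infinite and has no isolated points.

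If $w\in M$ and $\crit(w,n,r)\le D$, then $\crit(f^ax,n,r/2)\le D$ whenever $f^ax$ is close enough to $w$. By Proposition \ref{prop:conical}, this bounds $n$ in terms of $r$ and $D$. So the criticality condition in the definition of a core holds.

It remains to see that $M$ is totally disconnected. We use Kato's extension \cite{Ka} of a theorem of Ma\~n\'e: if a minimal homeomorphism of a compact metric space has the property that every non-degenerate continuum has an iterate of diameter at least a fixed positive constant, then the space is totally disconnected. Since $f$ is shrinking, every non-degenerate continuum $C\subset J$ has $\diam f^n(C)\ge r_0$ for infinitely many $n$. So Kato's theorem applies to the natural extension $\widehat M\subset M^{\mathbb N}$ of $f|_M$, which is therefore totally disconnected. If $M$ contained such a $C$, then along these $n$ the continua
\[
\{(f^ny,f^{n-1}y,\dots,fy,y,y,\dots):y\in C\}\subset M^{\mathbb N}
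\]
would accumulate on a non-degenerate continuum in $\widehat M$. Hence $M$ is a Cantor set.
\end{proof}

\subsection{Infinitely renormalisable polynomials}

Let $f(z)=z^d+c$ be infinitely renormalisable with locally connected Julia set. Let $J_n$ be the Julia set of the $n$-th renormalisation, and let $\mathcal J_n$ be the union of its finitely many forward images, the small Julia sets of level $n$.

\begin{proof}[End of the proof of Theorem \ref{thm:structure}]
A nested intersection of small Julia sets is a wandering continuum, and hence a point \cite{Le}. So the small Julia sets become uniformly small, and $M=\bigcap_n\mathcal J_n$ is a minimal Cantor set containing the critical orbit.

Given $r>0$, choose a level at which all small Julia sets have diameter less than $r$. For $w\in M$, the pullback of $B(f^kw,r)$ at $w$ contains a small Julia set of that level. Its images therefore contain the critical point at least once in each period, so $M$ is a core. If $x\in J$ and $\omega(x)\not\subset M$, then $x$ returns infinitely often to a disc all of whose pullbacks are univalent, and so $x$ is conical. Thus $J_T=W(M)$.
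\end{proof}

\begin{prop}\label{prop:renorm}
If $J$ has zero area, then
\[
\dim_HJ_T=\dim_PJ_T=\lim_{n\to\infty}\dim_HJ_n .
\]
\end{prop}

\begin{proof}
Given $\eta$, we have $J_n\subset K_\eta$ for large $n$. So $\lim_n\dim_HJ_n\le\delta(M)$ by Theorem \ref{thm:main}(2).

Conversely, fix $n$. Small Julia sets of level $n$ can touch only at periodic points, so they cut $M$ into disjoint compact pieces that are permuted cyclically. For small $\eta$, each point of $K_\eta$ therefore has an iterate that never leaves the domain of the $n$-th renormalisation under the return map. That iterate lies in $J_n$. Hence $\delta(M)\le\delta_\eta\le\dim_HJ_n$, and the result follows from Theorem \ref{thm:main}(2).
\end{proof}

\subsection{Birkhoff spectra and the dimension gap}

\begin{proof}[Proof of Corollary \ref{cor:spec}]
Let $x\in W(M_i)\cap J(\alpha)$. Any accumulation point $\mu$ of its empirical measures lies in $\M(M_i)$ and satisfies $\int\phi\,{\rm d}\mu=\alpha\int\psi\,{\rm d}\mu$, so $\alpha\in I_i$. Conversely, if $\alpha\in I_i$ is realised by $\mu$, then $J(\alpha)$ contains all points that are generic for $\mu$. By Theorem \ref{thm:main}(1), the set $W_s(M_i)\cap J(\alpha)$ is non-empty and has dimension $\delta(M_i)$. By Theorem \ref{thm:main}(2), so does $W(M_i)\cap J(\alpha)$ when the area vanishes. Now apply Theorem \ref{thm:structure}.
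\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
Recall that $\dim_HJ_{con}=\dim_{hyp}(f)$ \cite{DU,Pr}. (Bounded criticality suffices for the usual proof. At a conical time, the pullback of a slightly smaller disc contains a univalent pullback, of comparable size, of a disc of definite radius centred in $J$. So a conformal measure of exponent $\dim_{hyp}(f)$ has positive upper density, for that exponent, at every conical point.)

If all basins had zero area, Theorems \ref{thm:main} and \ref{thm:structure} would give $\dim_HJ_T\le\dim_{hyp}(f)$, contrary to the hypothesis. So some $W(M_i)$ has positive area. Since $\dim_HW_s(M_i)\le\dim_{hyp}(f)<2$, its slowly escaping points form a null set.
\end{proof}

\begin{rem}
The condition on the area in Theorem \ref{thm:main}(2) cannot be removed. The Feigenbaum polynomials of \cite{AL2} have locally connected Julia sets of positive area and satisfy $\dim_{hyp}(f)<2$. Their core $M$ is an odometer, so it carries a single invariant measure $\mu$. For $\alpha_0=\int\phi\,{\rm d}\mu/\int\psi\,{\rm d}\mu$ we have $\dim_HJ(\alpha_0)=2$, whereas $\dim_HJ(\alpha)\le\dim_{hyp}(f)$ for every other $\alpha$. This is the jump found in \cite{IJT}, occurring now for a quadratic polynomial. By Theorem \ref{thm:main}(1), it is entirely due to points that do not escape slowly.
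\end{rem}

\end{document}
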